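\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eqdefa}{\overset{\rm def}{=}}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Ill prepared data for the Navier-Stokes equations]
{A short proof of global regularity for the Navier-Stokes equations with ill prepared, slowly varying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemin, Gallagher and Paicu proved that the Navier-Stokes equations on $\TT^2\times\R$ have a global smooth solution for the large data $(v_0^h,\e^{-1}v_0^3)(x_h,\e x_3)$, when the profile $v_0$ is small and analytic in the vertical variable. We give an elementary proof of this theorem, under a weaker regularity assumption. The radius of analyticity is prescribed in advance, and the same explicit function of time bounds the vertical velocity. The theorem then follows from one pointwise convolution estimate in Fourier variables and the summation of a geometric series.
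\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the incompressible Navier-Stokes system
$$
(NS)\quad
\begin{cases}
\partial_t u+u\cdot\nabla u-\Delta u=-\nabla p\quad\text{in }\R^+\times\Omega,\\
\dive u=0,\\
u|_{t=0}=u_0,
\end{cases}
$$
on $\Omega=\TT^2\times\R$, where $\TT=\R/2\pi\ZZ$. We write $x=(x_h,x_3)$ and $u=(u^h,u^3)$. The data of interest are built from a divergence free profile $v_0$ and a small parameter $\e$ by
\begin{equation}\label{data}
u_{0,\e}(x)\eqdefa\Bigl(v_0^h(x_h,\e x_3),\ \frac1\e\,v_0^3(x_h,\e x_3)\Bigr).
\end{equation}
Our purpose is to show, by a short and self-contained argument, that they give rise to global smooth solutions.

\subsection{Earlier results on slowly varying data}

Finite energy data have global weak solutions, by the work of J. Leray~\cite{leray}. Global smooth solutions exist when the data are small in a scaling invariant space, such as $\dot H^{\frac12}$ (H. Fujita and T. Kato~\cite{fk}) or $BMO^{-1}$ (H. Koch and D. Tataru~\cite{kt}). These spaces embed in $\dot B^{-1}_{\infty,\infty}$, where the norm of~\eqref{data} is in general of order $\e^{-1}$.

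J.-Y. Chemin and I. Gallagher~\cite{cg} treated ``well prepared'' slowly varying data, whose amplitude stays bounded as $\e$ tends to $0$. The ``ill prepared'' data~\eqref{data} were treated by J.-Y. Chemin, I. Gallagher and M. Paicu~\cite{cgp}. They proved that for each $a>0$ there are $\e_0>0$ and $\eta>0$ such that the solution is global and smooth whenever $\e<\e_0$ and $e^{a|D_3|}v_0$ has norm at most $\eta$ in $H^4$ (their Theorem~1) or in $B^{7/2}_{2,1}$ (their Theorem~2). Following~\cite{chemin}, they let the radius of analyticity solve a differential equation driven by the solution. The estimates are made on a rescaled and truncated system by paradifferential calculus, and are closed by a continuation argument.

The method was adapted by M. Paicu and Z. Zhang~\cite{pz} to $\R^3$, for the data~\eqref{data} multiplied by $\e^{\frac12}$, and by Y. Chen, B. Han and Z. Lei~\cite{chl} to $\R^n$ with $n\geq4$. M. Fujii and Y. Li~\cite{fl} recently studied vertically analytic solutions of the system without vertical viscosity. These works all use dyadic decompositions and a radius which depends on the solution.

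\subsection{Statement of the result}

By a \emph{global smooth solution} we mean a solution $u\in C(\R^+;H^1)$ of $(NS)$ which is bounded on $\R^+\times\Omega$ and belongs, together with its pressure, to $C^\infty((0,\infty);H^k)$ for every $k$.

\begin{theo}\label{main}
There is a universal constant $c>0$ with the following property. Let $a>0$, and let $v_0$ be a divergence free vector field on $\Omega$ such that
$$
\|e^{a|D_3|}v_0\|_{H^3}\leq c\min\{1,a\}.
$$
Then for every $\e\in(0,1]$, the system $(NS)$ with the data~\eqref{data} has a global smooth solution. For each $T>0$, it is the only solution in $C([0,T];H^1)$.
\end{theo}

\noindent{\bf Remarks.}
\begin{itemize}
\item Since $H^4$ and $B^{7/2}_{2,1}$ embed in $H^3$, this contains both theorems of~\cite{cgp}, with $\e_0=1$ and an explicit dependence of $\eta$ on $a$.

\item The proof uses nothing deeper than Plancherel's theorem, Young's inequality and scalar linear differential equations. It needs no dyadic decomposition, no approximate system and no continuation argument. The reason is that, once the radius is prescribed, all the estimates are bilinear and hold frequency by frequency.

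\item Several ideas are taken from~\cite{cgp}: the use of a subadditive phase, the gain of a vertical derivative from a shrinking radius, the choice of the components which must decay, and the rewriting~\eqref{F3} of the vertical nonlinear term. A supremum in time at fixed frequency also appears there, in a scalar model problem.

\item The other tools are known as well. Exponential Fourier weights go back to C. Foias and R. Temam~\cite{ft}, and $L^1$ norms of $\wh u$ are used by Z. Lei and F. Lin~\cite{ll}. Radii which decrease exponentially in a prescribed way occur for boundary layer models in~\cite{adpz} and~\cite{lxy}. Pointwise majorants in Fourier variables come from Y. Le Jan and A.-S. Sznitman~\cite{ljs} (see also~\cite{bhatt} and~\cite{lemarie}), and the expansion in powers of the data is classical (see for instance~\cite{sinai}). Our contribution is the choice of majorants in Definition~\ref{defmaj}, for which these tools apply directly to $(NS)$.
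\end{itemize}

\section{Structure of the proof}

\subsection{Reduction to a statement without small parameter}

Frequencies $\xi=(\xi_h,\xi_3)$ lie in $\ZZ^2\times\R$, and $d\xi$ is the product of the counting and Lebesgue measures. We normalize the Fourier transform by $f(x)=\int e^{ix\cdot\xi}\wh f(\xi)\,d\xi$, so that $\wh{fg}=\wh f\star\wh g$. Vectors carry their Euclidean norm. We shall repeatedly use that
\begin{equation}\label{gap}
|\xi_h|\leq|\xi_h|^2,\qquad\text{and}\qquad |\xi|\geq|\xi_h|\geq1\quad\text{if }\xi_h\neq0 .
\end{equation}

Theorem~\ref{main} is a particular case of the next statement. It allows the vertical velocity to be as large as a fixed fraction of the radius of analyticity.

\begin{theo}\label{general}
Let $R>0$, let $u_0\in L^2(\Omega)$ be divergence free, and set
$$
U_0(\xi)\eqdefa(1+|\xi_h|)\,e^{R|\xi_3|}\max\Bigl\{|\wh u_0^h(\xi)|,\ \frac1R\,|\wh u_0(\xi)|\Bigr\}.
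$$
If $U_0\in L^2$ and $\|U_0\|_{L^1}\leq1/100$, then $(NS)$ has a global smooth solution. For each $T>0$, it is the only solution in $C([0,T];H^1)$.
\end{theo}

To deduce Theorem~\ref{main}, take $u_0=u_{0,\e}$ and $R=a/\e$. As $\e\leq1$, we have
$$
U_0(\xi)\leq\frac1{\min\{1,a\}}\,\frac1\e\,V_0\Bigl(\xi_h,\frac{\xi_3}\e\Bigr)
\quad\text{with}\quad
V_0(\xi)\eqdefa(1+|\xi_h|)\,e^{a|\xi_3|}\,|\wh v_0(\xi)|.
$$
Hence $U_0\in L^2$ and $\|U_0\|_{L^1}\leq\|V_0\|_{L^1}/\min\{1,a\}$. Since $(1+|\xi|)^{-2}$ is square integrable, the Cauchy-Schwarz inequality gives $\|V_0\|_{L^1}\leq C\|e^{a|D_3|}v_0\|_{H^3}$ with $C$ universal. It suffices to take $c=1/(100\,C)$.

\subsection{The weight and the majorants}

Vertical transport at speed $\rho(t)$ uses up the radius of analyticity at a rate proportional to $\rho(t)$. If $\rho$ decays exponentially, the radius needed for all later times is again proportional to $\rho(t)$. This suggests using a single function for both quantities. We define
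$$
\rho(t)\eqdefa Re^{-t/4},\qquad
\Phi(t,\xi)\eqdefa\frac t4|\xi_h|+\rho(t)|\xi_3|,\qquad
m(t,\xi)\eqdefa(1+|\xi_h|)\,e^{\Phi(t,\xi)}.
$$

\begin{defi}\label{defmaj}
Let $u$ be a time dependent, divergence free vector field such that $\wh u(t,\xi)$ is measurable, and continuous in $t$ for almost every $\xi$. A nonnegative function $U\in L^1\cap L^2$ of $\xi$ alone is a \emph{majorant} of $u$ if, for almost every $\xi$ and all $t\geq0$,
\begin{equation}\label{maj}
m\,|\wh u^h|\leq U,\qquad\text{and}\qquad m\,|\wh u|\leq\rho\,U\quad\text{if }\xi_h\neq0 .
\end{equation}
\end{defi}

A sum of majorants is a majorant of the sum. When $\xi_h=0$, the divergence free condition reads $\xi_3\wh u^3=0$. Thus~\eqref{maj} implies, for almost every $\xi$,
\begin{equation}\label{maj3}
m\,|\wh u^3|\leq\rho\,U\qquad\text{and}\qquad m\,|\wh u|\leq(1+R)\,U .
\end{equation}
Moreover $m\geq1$ and $m\geq\min\{1,\rho\}(1+|\xi|)$. So a field which has a majorant is bounded on $\R^+\times\Omega$ and, by dominated convergence, belongs to $C(\R^+;H^1)$.

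\subsection{The main step}

Let $\PP$ be the Leray projector, whose symbol is ${\rm Id}-\xi\otimes\xi/|\xi|^2$. The integral form of $(NS)$ is
\begin{equation}\label{mild}
u=e^{t\Delta}u_0+B(u,u),\qquad
B(u,v)(t)\eqdefa-\int_0^te^{(t-t')\Delta}\,\PP(u\cdot\nabla v)(t')\,dt'.
\end{equation}
Everything rests on the following proposition, which is proved in Sections~\ref{nonlinear} and~\ref{heat}.

\begin{prop}\label{key}
The function $U_0$ is a majorant of $e^{t\Delta}u_0$. If $U$ and $V$ are majorants of $u$ and $v$, then $20\,U\star V$ is a majorant of $B(u,v)$.
\end{prop}

\subsection{Proof of Theorem~\ref{general} assuming the proposition}

Define
$$
u_1\eqdefa e^{t\Delta}u_0\qquad\text{and}\qquad u_n\eqdefa\sum_{k=1}^{n-1}B(u_k,u_{n-k})\quad\text{for }n\geq2 .
$$
Let $\kappa_1=1$ and $\kappa_n=\sum_{k=1}^{n-1}\kappa_k\kappa_{n-k}$. These are the Catalan numbers $\kappa_n=\frac1n\binom{2n-2}{n-1}\leq4^{n-1}$. By induction, Proposition~\ref{key} shows that $u_n$ has the majorant $U_n\eqdefa20^{n-1}\kappa_nU_0^{\star n}$, where $U_0^{\star n}$ is the convolution of $n$ copies of $U_0$. Young's inequality gives
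$$
\|U_n\|_{L^q}\leq\bigl(80\|U_0\|_{L^1}\bigr)^{n-1}\|U_0\|_{L^q}\leq\Bigl(\frac45\Bigr)^{n-1}\|U_0\|_{L^q}
\qquad\text{for }q=1,2 .
$$
Therefore $U\eqdefa\sum_{n\geq1}U_n$ lies in $L^1\cap L^2$ and is a majorant of $u\eqdefa\sum_{n\geq1}u_n$. By Proposition~\ref{key} again, $B(u,u)$ may be expanded into the double series $\sum_{k,\ell\geq1}B(u_k,u_\ell)$, which converges absolutely in $L^\infty(\R^+;L^2)$. Grouping its terms according to $k+\ell$ gives $B(u,u)=u-u_1$. This is~\eqref{mild}.

On a compact subinterval of $(0,\infty)$ we have $m\geq e^{\delta|\xi|}$ for some $\delta>0$. By~\eqref{maj3}, $u$ belongs to $C((0,\infty);H^k)$ for every $k$. The equation then gives the same property for all time derivatives of $u$, and of the pressure $p=-\Delta^{-1}\dive\dive(u\otimes u)$. So $u$ is a global smooth solution.

Finally, if $u+w$ is another solution in $C([0,T];H^1)$ with the same data, the usual energy estimate reads
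$$
\frac12\frac d{dt}\|w\|_{L^2}^2+\|\nabla w\|_{L^2}^2=\int_\Omega(w\cdot\nabla w)\cdot u\,dx
\leq\|\nabla w\|_{L^2}^2+\frac14\|u\|_{L^\infty}^2\|w\|_{L^2}^2 ,
$$
and Gronwall's lemma gives $w=0$. \qed

\section{The action of the weight on the nonlinear term}\label{nonlinear}

The triangle inequality shows that $e^\Phi$ and $m$ are submultiplicative in $\xi$. Hence
\begin{equation}\label{product}
\omega\,\bigl(|\wh f|\star|\wh g|\bigr)\leq\bigl(\omega|\wh f|\bigr)\star\bigl(\omega|\wh g|\bigr)
\qquad\text{for }\omega=e^\Phi\text{ and for }\omega=m .
\end{equation}

\begin{lemma}\label{lemnl}
Let $U$ and $V$ be majorants of $u$ and $v$. Set $W\eqdefa U\star V$ and $G\eqdefa\PP(u\cdot\nabla v)$. Then
$$
m\,|\wh G^h|\leq\bigl(|\xi_h|+5\rho|\xi_3|\bigr)W,
\qquad\text{and}\qquad
m\,|\wh G|\leq6\rho\,|\xi|\,W\quad\text{if }\xi_h\neq0 .
$$
\end{lemma}

\begin{proof}
Let $F\eqdefa u\cdot\nabla v$. As $\dive u=0$, we have $F^h=\sum_j\partial_j(u^jv^h)$, so that
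$$
|\wh F^h|\leq|\xi_h|\,\bigl(|\wh u^h|\star|\wh v^h|\bigr)+|\xi_3|\,\bigl(|\wh u^3|\star|\wh v^h|\bigr).
$$
From~\eqref{product}, \eqref{maj} and~\eqref{maj3} we get
\begin{equation}\label{Fh1}
m\,|\wh F^h|\leq\bigl(|\xi_h|+\rho|\xi_3|\bigr)W .
\end{equation}
If $\xi_h\neq0$ and $\xi=\zeta+\zeta'$, then $\zeta_h$ or $\zeta'_h$ is nonzero. At every point of the integral defining $|\wh u^h|\star|\wh v^h|$, the second bound of~\eqref{maj} therefore applies to one of the two factors. This gives
\begin{equation}\label{Fh2}
m\,|\wh F^h|\leq\rho\bigl(|\xi_h|+|\xi_3|\bigr)W\quad\text{if }\xi_h\neq0 .
\end{equation}

As $\dive v=0$, the vertical component of $F$ is
\begin{equation}\label{F3}
F^3=u^h\cdot\nabla_hv^3-u^3\dive_hv^h .
\end{equation}
Each term contains one vertical component and one horizontal derivative. We use~\eqref{product} with $\omega=e^\Phi$, and absorb the derivative by $|\xi_h|e^\Phi\leq m$. This yields $e^\Phi|\wh F^3|\leq2\rho W$, that is
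\begin{equation}\label{Fv}
m\,|\wh F^3|\leq2\rho\,(1+|\xi_h|)\,W .
\end{equation}

It remains to apply $\PP$. We have
$$
\wh G^h=\Bigl({\rm Id}-\frac{\xi_h\otimes\xi_h}{|\xi|^2}\Bigr)\wh F^h-\frac{\xi_h\,\xi_3}{|\xi|^2}\,\wh F^3 ,
$$
where the matrix in parentheses has norm at most $1$. By~\eqref{gap}, $|\xi_h|(1+|\xi_h|)\leq2|\xi|^2$. So~\eqref{Fv} shows that the last term, multiplied by $m$, is at most $4\rho|\xi_3|W$ in modulus. Together with~\eqref{Fh1}, this is the first estimate.

If $\xi_h\neq0$, then $1+|\xi_h|\leq2|\xi_h|$. Using $|\wh G|\leq|\wh F|$, \eqref{Fh2} and~\eqref{Fv}, we find $m|\wh G|\leq\rho(5|\xi_h|+|\xi_3|)W$, which implies the second estimate.
\end{proof}

\section{The action of the weight on the heat operator}\label{heat}

We now prove Proposition~\ref{key}. Let $K$ be a constant, and let a vector valued function $y(t)$ solve $\dot y+\gamma(t)y=g(t)$ with $\gamma\geq0$. Then
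\begin{equation}\label{ode}
|y(0)|\leq K\ \text{ and }\ |g|\leq K\gamma\quad\Longrightarrow\quad|y|\leq K\ \text{ on }\R^+,
\end{equation}
because
$$
|y(t)|\leq Ke^{-\int_0^t\gamma}+K\int_0^t\gamma(t')\,e^{-\int_{t'}^t\gamma}\,dt'=K .
$$

Let $z$ solve $\partial_tz-\Delta z=-G$, and fix $\xi$. Since $\dot\rho=-\rho/4$, we have
\begin{equation}\label{weighted}
(\partial_t+\lambda)\bigl(m\,\wh z^h\bigr)=-m\,\wh G^h
\qquad\text{and}\qquad
\Bigl(\partial_t+\lambda-\frac14\Bigr)\Bigl(\frac m\rho\,\wh z\Bigr)=-\frac m\rho\,\wh G,
\end{equation}
where
$$
\lambda\eqdefa|\xi|^2-\partial_t\Phi=|\xi|^2-\frac14|\xi_h|+\frac14\rho|\xi_3| .
$$
By~\eqref{gap},
\begin{equation}\label{damping}
\lambda\geq\frac34|\xi_h|+\frac14\rho|\xi_3|,
\qquad\text{and}\qquad
\lambda-\frac14\geq\frac12|\xi|\quad\text{if }\xi_h\neq0 .
\end{equation}
We apply~\eqref{ode} to the first equation of~\eqref{weighted} for all $\xi$, and to the second one for $\xi_h\neq0$.

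For $z=e^{t\Delta}u_0$ we have $G=0$, and both initial values are at most $U_0(\xi)$ in modulus. Hence $U_0$ is a majorant of $z$.

For $z=B(u,v)$ the initial values vanish, and $G=\PP(u\cdot\nabla v)$. Lemma~\ref{lemnl} and~\eqref{damping} give
$$
m\,|\wh G^h|\leq20\,W\lambda,
\qquad\text{and}\qquad
\frac m\rho\,|\wh G|\leq12\,W\Bigl(\lambda-\frac14\Bigr)\quad\text{if }\xi_h\neq0 .
$$
So both inequalities of~\eqref{maj} hold for $z$ with the function $20\,W$, which lies in $L^1\cap L^2$ by Young's inequality. The field $z$ is divergence free, and $\wh z$ is continuous in $t$ by its definition. Proposition~\ref{key} follows, and with it Theorems~\ref{main} and~\ref{general}. \qed

\medskip

\noindent{\bf Remarks.} The same proof gives two further properties, which are not needed above.
\begin{itemize}
\item No Sobolev regularity is lost at $t=0$. Suppose that $e^{R|D_3|}u_0\in H^s$ with $s\geq1$, and let $\mu\eqdefa(1+|\xi_h|)^{s-1}$. Since $\mu(\zeta_1+\dots+\zeta_n)\leq n^{s-1}\sum_j\mu(\zeta_j)$, we have $\|\mu U_n\|_{L^2}\leq n^s(4/5)^{n-1}\|\mu U_0\|_{L^2}$. Thus $\mu U\in L^2$. As $(1+|\xi|)^s\leq C_T\,\mu\,m$ on $[0,T]$, the solution belongs to $C(\R^+;H^s)$.

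\item The radius of analyticity can be kept away from zero. Adding $R|\xi_3|$ to $\Phi$ changes neither~\eqref{product} nor $\lambda$, and only replaces $e^{R|\xi_3|}$ by $e^{2R|\xi_3|}$ in $U_0$. Taking $R=a/(2\e)$ and halving $c$, we see that the solution of Theorem~\ref{main} has a vertical radius of analyticity at least $a/(2\e)$ for all times.
\end{itemize}

\end{document}
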